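\documentclass[11pt]{article}
\usepackage[hmargin={3.0cm,3.0cm},vmargin={3.0cm,3.0cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[skip=4pt,font=small]{caption}
\usepackage[titletoc,title]{appendix}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ds}{\displaystyle}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\bt}{\bm{\beta}}
\newcommand{\gm}{\bm{\gamma}}
\newcommand{\hf}{\frac12}

\title{\bf Three-leg equations and\\ consistency-around-a-face-centered-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kels obtained fifteen sets of five-point lattice equations which satisfy
consistency-around-a-face-centered-cube (CAFCC), by way of star-triangle relations and classical
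interaction-round-a-face Yang-Baxter equations. This paper gives an elementary proof of CAFCC for
all fifteen sets. When two auxiliary variables are added to the fourteen variables of the cube,
each of the fourteen equations splits into three-leg equations, and the general solution can be
written down in terms of six free variables. The only input is that a three-leg equation may be
centered at any of its four variables, and this is proved here by hand in every case, including
the elliptic one.
\end{abstract}

\tableofcontents

\section{Introduction}

For a quad equation on the square lattice, integrability is commonly understood as consistency
around a cube \cite{NW,BS}, and the principal scalar examples make up the list of Adler, Bobenko,
and Suris (ABS) \cite{ABS}. Kels \cite{K} introduced a counterpart of this property for five-point
equations, called consistency-around-a-face-centered-cube (CAFCC). Fourteen equations are centered
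at the eight corners and six face centers of a cube, six of the variables are prescribed, and the
equations must agree on the other eight. The main theorem of \cite{K} is that fifteen explicit sets
of equations have this property. These equations have since been studied through their Lax pairs
\cite{KLax,KLax2} and algebraic entropy \cite{GK}, and have been used to build systems on hexagonal
lattices \cite{KHex}.

The argument of \cite{K} starts from Lagrangian functions which satisfy one of three types of
classical star-triangle relation, up to terms coming from the branches of the logarithm.
Star-triangle relations are combined into star-star relations, these are combined into an
interaction-round-a-face (IRF) Yang-Baxter equation, and the fourteen equations are recovered as
its derivatives. One of the fifteen sets falls outside this scheme, because its Lagrangian lacks a
required symmetry \cite[\S4.3.4]{K}. The alternative is to check each set by direct computation, as
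is indicated in \cite{KLax2} for a variant of CAFCC.

In this paper the fourteen equations are solved instead. Four of the face variables and two
auxiliary variables are taken to be free, and each of the remaining ten variables is defined by a
three-leg equation. After one cancellation, all fourteen equations can be read off. This argument,
given in Section \ref{sec:solution}, is the same for the fifteen sets. It uses no Lagrangians, no
Yang-Baxter equation, no consistency theorem for quad equations, and no computer algebra.

The tools are well known. Three-leg equations, and the cancellation of legs that produces discrete
Laplace-type equations, are due to Bobenko and Suris \cite{BS} (see also \cite{ABS}). The idea of
proving consistency by moving the center of a three-leg equation comes from Adler and Suris
\cite[Prop.~2]{AS}, who used it for the ordinary cube. Three-leg forms of the asymmetric type-H
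equations were given in \cite{XP,BollS}. The closest work is that of Kels \cite{KHex}, where
three-leg and four-leg equations are matched on other polytopes. In particular, Proposition
\ref{prop:cases} below is essentially \cite[Thm.~1]{KHex}, from which the starred notation is
borrowed. It is proved again here, so that nothing is taken from these papers. What is added is the
solution of the face-centered cube in Section \ref{sec:solution}, together with a short
verification of that proposition.

Section \ref{sec:FCC} sets out the equations and states the theorem, and Section \ref{sec:proof}
contains the proof. Appendix \ref{app:A4} matches the two forms in which the elliptic equation
appears in \cite{K}.

\section{Equations on the face-centered cube}\label{sec:FCC}

Throughout, the parameters are fixed and generic, and the variables are complex. Values of the
variables are called generic if they avoid a proper algebraic subset.

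\subsection{Four-leg equations}

An \emph{edge function} is a function of two variables $x,y$ and two parameters which, for generic
$x$, is a non-constant M\"obius function of $y$. Let $a,b,c$ be edge functions, with
\begin{align}\label{inv}
a(x;y;\lambda,\mu)\,a(x;y;\mu,\lambda)=1 .
\end{align}
The face-centered quad equations of types A, B, and C, centered at $x$, with variables
$(x;x_a,x_b,x_c,x_d)$ and parameters $\al=(\alpha_1,\alpha_2)$, $\bt=(\beta_1,\beta_2)$, are
\begin{align}\label{4leg}
\begin{split}
A:\quad a(x;x_a;\alpha_2,\beta_1)\,a(x;x_d;\alpha_1,\beta_2)
 &=a(x;x_b;\alpha_2,\beta_2)\,a(x;x_c;\alpha_1,\beta_1),\\
B:\quad\, b(x;x_a;\alpha_2,\beta_1)\,b(x;x_d;\alpha_1,\beta_2)
 &=b(x;x_b;\alpha_2,\beta_2)\,b(x;x_c;\alpha_1,\beta_1),\\
C:\quad a(x;x_a;\alpha_2,\beta_1)\,c(x;x_d;\alpha_1,\beta_2)
 &=a(x;x_b;\alpha_2,\beta_2)\,c(x;x_c;\alpha_1,\beta_1).
\end{split}
\end{align}
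Their affine-linear forms are obtained by clearing denominators. Some edge functions are
\emph{additive}. For these, products, quotients, and the value $1$ are to be read everywhere as
sums, differences, and $0$.

\subsection{The CAFCC property}\label{sec:CAFCC}

Let $i,j,k\in\{1,2\}$ and $k'=3-k$. Denote the corner variables by $v_{ijk}$, and the face
variables by $p_j,q_k,r_i$. In terms of the labels of \cite[\S3.2]{K},
\begin{align}
\begin{gathered}
(v_{111},v_{112},v_{121},v_{122},v_{211},v_{212},v_{221},v_{222})
 =(x_a,x_b,z_0,x_c,x_f,y_0,x_e,x_d),\\
(p_1,p_2,q_1,q_2,r_1,r_2)=(y_1,z_1,z_2,y_2,z_3,y_3).
\end{gathered}
\end{align}
There are three pairs of parameters $\al$, $\bt$, and $\gm=(\gamma_1,\gamma_2)$, and the fourteen
equations of \cite{K} are
\begin{align}
\begin{gathered}
A(p_j;v_{2j1},v_{2j2},v_{1j1},v_{1j2};\al,\gm),\qquad
B(q_k;v_{21k},v_{22k},v_{11k},v_{12k};\al,\bt),\\
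B(r_i;v_{i11},v_{i21},v_{i12},v_{i22};\gm,\bt),\qquad
C\bigl(v_{ijk};p_j,v_{ijk'},q_k,r_i;(\beta_j,\gamma_k),(\alpha_i,\gamma_{k'})\bigr).
\end{gathered}
\end{align}
By \eqref{4leg}, the six face equations say that certain $2\times2$ matrices have rank one:
\begin{align}
\det\bigl[a(p_j;v_{ijk};\alpha_i,\gamma_k)\bigr]_{i,k}&=0,\label{facep}\\
\det\bigl[b(q_k;v_{ijk};\alpha_i,\beta_j)\bigr]_{i,j}&=0,\label{faceq}\\
\det\bigl[b(r_i;v_{ijk};\gamma_{k'},\beta_j)\bigr]_{j,k}&=0,\label{facer}
\end{align}
and the eight corner equations are
\begin{align}\label{corner}
\frac{a(v_{ijk};p_j;\gamma_k,\alpha_i)}{a(v_{ijk};v_{ijk'};\gamma_k,\gamma_{k'})}
=\frac{c(v_{ijk};q_k;\beta_j,\alpha_i)}{c(v_{ijk};r_i;\beta_j,\gamma_{k'})}.
\end{align}
The initial variables are
\begin{align}\label{initial}
p_1,\quad q_2,\quad v_{212},\quad v_{112},\quad v_{222},\quad r_2 .
\end{align}
The CAFCC algorithm then has the following steps, in which an equation is named by its center.
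\begin{enumerate}\itemsep0pt
\item The equations at $v_{212}$ and $q_2$ give $v_{211}$ and $v_{122}$, respectively.
\item The equations at $p_1$, $r_2$, and $v_{211}$ give $v_{111}$, $v_{221}$, and $q_1$,
respectively.
\item The equations at $v_{222}$ and $v_{221}$ must give the same $p_2$.
\item The equations at $v_{111}$ and $v_{112}$ must give the same $r_1$.
\item The equations at $p_2$, $q_1$, $r_1$, and $v_{122}$ must give the same $v_{121}$.
\item The equation at $v_{121}$ must hold.
\end{enumerate}
The equations \emph{satisfy CAFCC} if, for generic initial values, each of these unknowns is
uniquely determined and the conditions of steps 3--6 are met.

\subsection{The fifteen sets of equations}\label{sec:list}

Table \ref{tab:A} lists six functions $a$. In the entry for $A4$, $\sigma$ and $\wp$ are the
Weierstrass functions, $x=\wp(u)$, $y=\wp(w)$, and $t=\theta_\mu-\theta_\lambda$, where for each
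parameter $\lambda$ a point $\theta_\lambda$ with $\wp(\theta_\lambda)=\lambda$ is fixed. This is
an edge function because
\begin{align}\label{sigmawp}
\sigma(z+w)\sigma(z-w)=\sigma(z)^2\sigma(w)^2\bigl(\wp(w)-\wp(z)\bigr).
\end{align}
Six of the fifteen sets use one of these type-A equations at all fourteen vertices. The other nine
are the mixed sets in rows 1--9 of Table \ref{tab:BC}.

\begin{table}[htb!]
\centering\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c||c|c}
Type-A & $a(x;y;\lambda,\mu)$ & Type-A & $a(x;y;\lambda,\mu)$\\ \hline
$A4$ & $\ds\frac{\sigma(u-w+t)\,\sigma(u+w+t)}{\sigma(u-w-t)\,\sigma(u+w-t)}$ &
$A2_{(1;1)}$ & $\ds\frac{(\sqrt x+\lambda-\mu)^2-y}{(\sqrt x-\lambda+\mu)^2-y}$\\
$A3_{(1)}$ & $\ds\frac{\lambda^2+\mu^2X^2-2\lambda\mu Xy}{\mu^2+\lambda^2X^2-2\lambda\mu Xy}$ &
$A2_{(1;0)}$ & $\ds\frac{x-y-\lambda+\mu}{x-y+\lambda-\mu}$\\
$A3_{(0)}$ & $\ds\frac{\mu x-\lambda y}{\lambda x-\mu y}$ &
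$A2_{(0;0)}$ & $\ds\frac{\lambda-\mu}{x-y}$ \ (additive)\\[0.15cm] \hline
\end{tabular}
\caption{Edge functions of the type-A equations. Here and below $X=x+\sqrt{x^2-1}$.}
\label{tab:A}
\end{table}

\begin{table}[htb!]
\centering\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c|c|c}
Row & Type-A & Types B and C & $c(x;y;\beta,\lambda)$ & Partner\\ \hline
1 & $A3_{(1)}$ & $B3,\,C3_{(\hf;\hf;0)}$ & $(\beta-\lambda Xy)/(\beta X-\lambda y)$ & 2\\
2 & $A3_{(0)}$ & $B3,\,C3_{(\hf;0;\hf)}$ & $y-\beta/(2\lambda x)-\lambda x/(2\beta)$ & 1\\
3 & $A3_{(0)}$ & $B3,\,C3_{(1;0;0)}$ & $y-\beta/(\lambda x)$ & 3\\
4 & $A3_{(0)}$ & $B3,\,C3_{(0;0;0)}$ & $y$ & 4\\
5 & $A2_{(1;1)}$ & $B2,\,C2_{(1;1;0)}$ & $(y+\lambda-\beta-\sqrt x)/(y+\lambda-\beta+\sqrt x)$ & 6\\
6 & $A2_{(1;0)}$ & $B2,\,C2_{(1;0;1)}$ & $y-(x+\lambda-\beta)^2$ & 5\\
7 & $A2_{(1;0)}$ & $B2,\,C2_{(1;0;0)}$ & $y+x+\lambda-\beta$ & 7\\
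8 & $A2_{(0;0)}$ & $B2,\,C2_{(0;0;0)}$ & $-(y+\lambda)/(2x)$ \ (additive) & $8'$\\
9 & $A2_{(0;0)}$ & $D1,\,C1$ & $\kappa y$ \ (additive) & 9\\ \hline
$8'$ & $A2_{(1;0)}$ & -- & $y$ & 8\\ \hline
\end{tabular}
\caption{The nine mixed sets, where $\kappa\ne0$ is a constant. The function $b$ is given by
\eqref{bdef}. Row $8'$ serves only as the partner of row 8.}
\label{tab:BC}
\end{table}

For a mixed set, let $a^*$ and $c^*$ be the functions $a$ and $c$ of the partner row. For a type-A
equation on its own, let $a^*=c^*=c=a$. In all fifteen cases the function $b$ is
\begin{align}\label{bdef}
b(x;y;\lambda,\beta)=c^*(x;y;\beta,\lambda).
\end{align}
For a type-A equation on its own this is $b=1/a$, so that $B$ and $C$ both reduce to $A$, as
required. In every case $a$ and $a^*$ satisfy \eqref{inv}.

\begin{thm}[Kels \cite{K}]\label{thm:main}
Each of these fifteen sets of equations satisfies CAFCC.
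\end{thm}

\subsubsection{Remarks}\label{sec:remarks}

\begin{enumerate}
\item These are the equations of \cite[Tables 1--3]{K}. The edge functions there differ from the
present ones only in the following ways, none of which affects \eqref{4leg}.
\begin{itemize}\itemsep0pt
\item The function $a$ for $A2_{(1;0)}$ has the opposite sign.
\item The function $c(x;y;\beta,\lambda)$ has an extra factor $-2\beta x$, $x$, $-1$, in rows 2, 3,
6, respectively.
\item The function $b(x;y;\lambda,\beta)$ has an extra factor $-2\lambda\beta x$, $-\lambda x$,
$-1$, $\kappa^{-1}$, in rows 1, 3, 5, 9, respectively, and is inverted in rows 2 and 6.
\end{itemize}
Both $\kappa=1$ and $\kappa=-\hf$ occur in \cite{K}. The equation $A4$ is taken in the form of
\cite[\S4.3.1]{K}, and its algebraic form is discussed in Appendix \ref{app:A4}.

\item An equation centered at $x$ may involve $X$, $\sqrt x$, or $u$, and the same value is used in
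each of its legs. The change $X\to1/X$, $\sqrt x\to-\sqrt x$, or $u\to-u$ inverts every leg. A shift
of $u$ by a period multiplies each leg by the exponential of a fixed multiple of $t$, and these
factors cancel. The equation therefore depends only on $x$, and solving it for a non-central
variable gives a rational function of the others. The same holds for the three-leg equations below.
\end{enumerate}

\section{CAFCC from three-leg equations}\label{sec:proof}

\subsection{Three-leg equations}\label{sec:3leg}

Consider the following equations in four variables $(x,x',y,y')$, with parameters
$(\lambda,\mu,\beta)$:
\begin{subequations}\label{T}
\begin{align}
a(x;x';\lambda,\mu)&=c(x;y';\beta,\mu)\,/\,c(x;y;\beta,\lambda),\label{Ta}\\
a(x';x;\lambda,\mu)&=c(x';y;\beta,\mu)\,/\,c(x';y';\beta,\lambda),\label{Tb}\\
a^*(y;y';\lambda,\mu)&=b(y;x';\mu,\beta)\,/\,b(y;x;\lambda,\beta),\label{Tc}\\
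a^*(y';y;\lambda,\mu)&=b(y';x;\mu,\beta)\,/\,b(y';x';\lambda,\beta).\label{Td}
\end{align}
\end{subequations}
They are centered at $x$, $x'$, $y$, $y'$, respectively. When the central variable and one other
variable are given generic values, each equation relates the remaining two by an invertible
M\"obius transformation. The one fact needed about the explicit functions is the following, which
is proved in Section \ref{sec:cases}.

\begin{prop}\label{prop:cases}
For each of the fifteen sets, and for generic $x,y$, the equations \eqref{Ta} and \eqref{Tc} define
the same M\"obius transformation $x'\mapsto y'$.
\end{prop}

\begin{lem}\label{lem:four}
The four equations \eqref{T} have the same generic solutions. Any three of the variables may be
chosen freely, and when two are fixed, the other two are related by an invertible M\"obius
transformation.
\end{lem}

\begin{proof}
The generic solutions of each equation fill out an irreducible hypersurface, which is parametrised
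by the central variable and any two others. By Proposition \ref{prop:cases}, the hypersurfaces of
\eqref{Ta} and \eqref{Tc} coincide. By \eqref{inv}, the exchange $y\leftrightarrow y'$,
$\lambda\leftrightarrow\mu$ preserves \eqref{Ta} and turns \eqref{Tc} into \eqref{Td}. Likewise,
the exchange $x\leftrightarrow x'$, $\lambda\leftrightarrow\mu$ preserves \eqref{Tc} and turns
\eqref{Ta} into \eqref{Tb}. Thus all four hypersurfaces coincide. The last statement follows
because each variable is the center of one of the equations.
\end{proof}

\subsection{Solution of the fourteen equations}\label{sec:solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give generic values to $p_1,p_2,q_1,q_2$, and to two auxiliary variables $s_1,s_2$. Define the
corner variables $v_{ijk}$ by requiring that
\begin{align}\label{tet1}
(v_{ijk},p_j,s_i,q_k)\quad\text{solves \eqref{T} with parameters}\quad(\gamma_k,\alpha_i,\beta_j).
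\end{align}
By Lemma \ref{lem:four}, all four of the following equations hold:
\begin{subequations}
\begin{align}
a(v_{ijk};p_j;\gamma_k,\alpha_i)
 &=c(v_{ijk};q_k;\beta_j,\alpha_i)\,/\,c(v_{ijk};s_i;\beta_j,\gamma_k),\label{1a}\\
a(p_j;v_{ijk};\gamma_k,\alpha_i)
 &=c(p_j;s_i;\beta_j,\alpha_i)\,/\,c(p_j;q_k;\beta_j,\gamma_k),\label{1b}\\
a^*(s_i;q_k;\gamma_k,\alpha_i)
 &=b(s_i;p_j;\alpha_i,\beta_j)\,/\,b(s_i;v_{ijk};\gamma_k,\beta_j),\label{1c}\\
a^*(q_k;s_i;\gamma_k,\alpha_i)
 &=b(q_k;v_{ijk};\alpha_i,\beta_j)\,/\,b(q_k;p_j;\gamma_k,\beta_j).\label{1d}
\end{align}
\end{subequations}
Define the last two face variables $r_i$ by
\begin{align}\label{rdef}
a^*(s_i;r_i;\gamma_1,\gamma_2)
=a^*(s_i;q_1;\gamma_1,\alpha_i)\,/\,a^*(s_i;q_2;\gamma_2,\alpha_i).
\end{align}
When \eqref{1c} is substituted on the right, the factor containing $p_j$ cancels, and for both
values of $j$ this leaves
\begin{align}
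a^*(s_i;r_i;\gamma_1,\gamma_2)
=b(s_i;v_{ij2};\gamma_2,\beta_j)\,/\,b(s_i;v_{ij1};\gamma_1,\beta_j).
\end{align}
This is an instance of \eqref{Tc}, so that
\begin{align}\label{tet2}
(v_{ij1},v_{ij2},s_i,r_i)\quad\text{solves \eqref{T} with parameters}\quad
(\gamma_1,\gamma_2,\beta_j).
\end{align}
This solution is generic, since for fixed $p_j,s_i$ the variables $v_{ij1}$ and $v_{ij2}$ are
invertible M\"obius functions of $q_1$ and $q_2$, respectively. Lemma \ref{lem:four} therefore
gives the other three forms of \eqref{tet2}, which by \eqref{inv} can be written as
\begin{subequations}
\begin{align}
a(v_{ijk};v_{ijk'};\gamma_k,\gamma_{k'})
 &=c(v_{ijk};r_i;\beta_j,\gamma_{k'})\,/\,c(v_{ijk};s_i;\beta_j,\gamma_k),\qquad k=1,2,\label{2a}\\
a^*(r_i;s_i;\gamma_1,\gamma_2)
 &=b(r_i;v_{ij1};\gamma_2,\beta_j)\,/\,b(r_i;v_{ij2};\gamma_1,\beta_j).\label{2d}
\end{align}
\end{subequations}

The fourteen equations can now be read off.
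\begin{itemize}\itemsep0pt
\item By \eqref{1b} and \eqref{inv}, each entry of the matrix in \eqref{facep} is a factor
depending on $i$ times a factor depending on $k$. Hence \eqref{facep} holds.
\item By \eqref{1d}, each entry of the matrix in \eqref{faceq} is a factor depending on $i$ times a
factor depending on $j$. Hence \eqref{faceq} holds.
\item The left hand side of \eqref{2d} does not depend on $j$, which gives \eqref{facer}.
\item The quotient of \eqref{1a} and \eqref{2a} is \eqref{corner}.
\end{itemize}

It remains to see that this is the solution found by the algorithm. Consider the map from the free
variables to the initial variables \eqref{initial},
\begin{align}
(p_1,q_2,s_2,s_1,p_2,q_1)\mapsto(p_1,q_2,v_{212},v_{112},v_{222},r_2).
\end{align}
By \eqref{tet1} and \eqref{rdef}, each entry on the right is an invertible M\"obius function of the
corresponding entry on the left, with coefficients depending only on earlier entries. The map is
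thus birational, and generic initial values are attained. Moreover, the two ends of any leg of the
fourteen equations lie in a common quadruple \eqref{tet1} or \eqref{tet2}, and so form a generic
pair. Every leg is then finite, nonzero, and invertible as a function of its non-central variable.
Consequently, whenever the algorithm solves an equation, it finds exactly one value, namely the one
constructed above. The conditions of steps 3--6 follow.
\end{proof}

The pairs $(a,c)$ and $(a^*,b)$ never occur in the same equation, so either of them may be additive
independently of the other. This covers row 8, which is the exceptional set mentioned in the
Introduction.

\subsection{Verification for the fifteen sets}\label{sec:cases}

This section proves Proposition \ref{prop:cases}. By \eqref{bdef}, equation \eqref{Tc} is obtained
from \eqref{Ta} by replacing $(a,c)$ with $(a^*,c^*)$ and making the exchange
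\begin{align}\label{swap}
(x,x')\leftrightarrow(y,y').
\end{align}

\subsubsection{Multiplicative type-A cases}

Five of the type-A cases can be treated together. For an odd function $\sigma$, let
\begin{align}
\phi_t(z)=\frac{\sigma(z+t)}{\sigma(z-t)} .
\end{align}
With $x=f(u)$ and $y=f(w)$, the functions $a(x;y;\lambda,\mu)$ of Table \ref{tab:A} take the form
$\psi_t(u,w)$ shown in Table \ref{tab:sigma}. In each case $\psi_t(u,w)$ has its zero at
$y=f(u+t)$ and its pole at $y=f(u-t)$.

\begin{table}[htb!]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Type-A & $\sigma(z)$ & $f(u)$ & $t=t(\lambda,\mu)$ & $\psi_t(u,w)$\\ \hline
$A4$ & Weierstrass & $\wp(u)$ & $\theta_\mu-\theta_\lambda$ & $\phi_t(u-w)\,\phi_t(u+w)$\\
$A3_{(1)}$ & $\sinh(z/2)$ & $\cosh u$ & $\log\mu-\log\lambda$ & $\phi_t(u-w)\,\phi_t(u+w)$\\
$A2_{(1;1)}$ & $z$ & $u^2$ & $\lambda-\mu$ & $\phi_t(u-w)\,\phi_t(u+w)$\\
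$A3_{(0)}$ & $\sinh(z/2)$ & $e^u$ & $\log\mu-\log\lambda$ & $\phi_t(u-w)$\\
$A2_{(1;0)}$ & $z$ & $u$ & $\mu-\lambda$ & $\phi_t(u-w)$\\ \hline
\end{tabular}
\caption{A common form for the multiplicative type-A edge functions.}
\label{tab:sigma}
\end{table}

Let $t_1=t(\lambda,\mu)$, $t_2=t(\beta,\lambda)$, and $t_3=t(\mu,\beta)$, so that $t_1+t_2+t_3=0$.
With $x'=f(u')$ and $y'=f(w')$, equation \eqref{Ta} reads
\begin{align}\label{psi3}
\psi_{t_1}(u,u')\,\psi_{t_2}(u,w)\,\psi_{t_3}(u,w')=1 .
\end{align}
The graph of the transformation $x'\mapsto y'$ defined by \eqref{psi3} contains the four points
\begin{align}\label{4pts}
\bigl(f(u\pm t_1),\,f(u\mp t_3)\bigr),\qquad \bigl(f(w\pm t_3),\,f(w\mp t_1)\bigr).
\end{align}
The first two points pair a zero of one leg with a pole of the other. For the last two, apply the
identity
\begin{align}\label{phi3}
\phi_{t_1}(z\pm t_3)\,\phi_{t_2}(z)\,\phi_{t_3}(z\mp t_1)=1
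\end{align}
at $z=u-w$ and, if that factor is present, at $z=u+w$. This identity is a plain cancellation. With
the upper signs its left hand side is
\begin{align*}
\frac{\sigma(z-t_2)}{\sigma(z+t_3-t_1)}\cdot\frac{\sigma(z+t_2)}{\sigma(z-t_2)}\cdot
\frac{\sigma(z+t_3-t_1)}{\sigma(z+t_2)},
\end{align*}
and the lower signs follow on exchanging $t_1$ and $t_3$.

The exchange \eqref{swap} permutes the points \eqref{4pts}, so they also lie on the graph of
\eqref{Tc}. They are distinct for generic $u,w$, and a M\"obius transformation is determined by
three points. The two transformations are therefore equal.

\subsubsection{Hyperbolic mixed cases}

In all remaining cases, \eqref{Ta} will be brought to a polynomial form $H=0$. It is then enough to
observe that \eqref{swap} turns $H$ into the polynomial of the partner.

Let $M=\mu(xy+x'y')-\lambda(xy'+x'y)$, which is invariant under \eqref{swap}. In rows 2, 3, and 4,
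$c=y-\rho/(\lambda x)-\tau\lambda x$, with $(\rho,\tau)$ equal to
$(\frac\beta2,\frac1{2\beta})$, $(\beta,0)$, and $(0,0)$, respectively. Equation \eqref{Ta} is the
vanishing of
\begin{align}\label{H234}
\begin{split}
H&=(\mu x-\lambda x')\Bigl(y-\frac{\rho}{\lambda x}-\tau\lambda x\Bigr)
 -(\lambda x-\mu x')\Bigl(y'-\frac{\rho}{\mu x}-\tau\mu x\Bigr)\\
 &=M+(\lambda^2-\mu^2)\Bigl(\frac{\rho}{\lambda\mu}+\tau xx'\Bigr).
\end{split}
\end{align}
For $\tau=0$ this is invariant under \eqref{swap}, which settles rows 3 and 4.

In row 1, let $N$ and $N'$ be the numerator and denominator of $a(x;x';\lambda,\mu)$ in Table
\ref{tab:A}. Since $X^2+1=2Xx$,
\begin{align*}
\begin{gathered}
N-N'=(\lambda^2-\mu^2)(1-X^2),\\
X^2N-N'=2\mu X(X^2-1)(\mu x-\lambda x'),\qquad X^2N'-N=2\lambda X(X^2-1)(\lambda x-\mu x').
\end{gathered}
\end{align*}
Clearing the denominators of \eqref{Ta} gives
\begin{align}
\begin{split}
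&N(\beta-\lambda Xy)(\beta X-\mu y')-N'(\beta X-\lambda y)(\beta-\mu Xy')\\
&\qquad=X(\beta^2+\lambda\mu yy')(N-N')-\beta\lambda y(X^2N-N')+\beta\mu y'(X^2N'-N)\\
&\qquad=2\beta\lambda\mu X(1-X^2)
 \Bigl[M+(\lambda^2-\mu^2)\Bigl(\frac{\beta}{2\lambda\mu}+\frac{yy'}{2\beta}\Bigr)\Bigr].
\end{split}
\end{align}
The square bracket is the image under \eqref{swap} of \eqref{H234} for row 2. This settles rows 1
and 2.

\subsubsection{Rational mixed cases}

From now on let $D=(x-x')(y-y')$, which is invariant under \eqref{swap}, and let
$l=\lambda-\beta$, $m=\mu-\beta$, and $t=l-m=\lambda-\mu$. In rows 6, 7, and $8'$,
$c=y-P(x+l)$, with $P(z)$ equal to $z^2$, $-z$, and $0$, respectively. Equation \eqref{Ta} is the
vanishing of
\begin{align*}
(x-x'-t)\bigl(y-P(x+l)\bigr)-(x-x'+t)\bigl(y'-P(x+m)\bigr),
\end{align*}
which in the three cases is
\begin{align}
H_6&=D-t(y+y')+t\bigl[(x+l)(x'+l)+(x+m)(x'+m)\bigr],\\
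H_7&=D-t(y+y'+x+x'+l+m),\\
H_{8'}&=D-t(y+y').
\end{align}
The polynomial $H_7$ is invariant under \eqref{swap}, which settles row 7.

In row 5, put $u=\sqrt x$, $\eta=y+l$, and $\eta'=y'+m$. Clearing the denominators of \eqref{Ta}
gives
\begin{align}
\begin{split}
&\bigl((u+t)^2-x'\bigr)(\eta-u)(\eta'+u)-\bigl((u-t)^2-x'\bigr)(\eta+u)(\eta'-u)\\
&\qquad=2u\bigl[(x-x'+t^2)(\eta-\eta')+2t(\eta\eta'-x)\bigr]\\
&\qquad=2u\bigl[D-t(x+x')+t\bigl((y+l)(y'+l)+(y+m)(y'+m)\bigr)\bigr].
\end{split}
\end{align}
The last square bracket is the image of $H_6$ under \eqref{swap}. This settles rows 5 and 6.

\subsubsection{Additive cases}

For rows 8 and 9, the difference of the two sides of \eqref{Ta} is, respectively,
\begin{align}
\frac{t}{x-x'}-\frac{y-y'+t}{2x}=-\frac{D-t(x+x')}{2x(x-x')},\qquad
\frac{t}{x-x'}+\kappa(y-y')=\frac{\kappa D+t}{x-x'} .
\end{align}
The first numerator is the image of $H_{8'}$ under \eqref{swap}, and the second is invariant.
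Finally, for $A2_{(0;0)}$ on its own the difference is
\begin{align}
\begin{split}
&\frac{\lambda-\mu}{x-x'}+\frac{\beta-\lambda}{x-y}+\frac{\mu-\beta}{x-y'}\\
&\qquad=\frac{(\lambda-\mu)(xx'+yy')+(\beta-\lambda)(xy+x'y')+(\mu-\beta)(xy'+x'y)}
{(x-x')(x-y)(x-y')},
\end{split}
\end{align}
and the numerator is again invariant. This completes the proof of Proposition \ref{prop:cases}, and
with it the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion}

The CAFCC property of the fifteen sets of \cite{K} has been reduced to the equivalence of the two
three-leg equations \eqref{Ta} and \eqref{Tc}. The proof also provides the general solution of the
fourteen equations, in the form \eqref{tet1} and \eqref{rdef}. For example, for row 9 with
$\kappa=1$ it is
\begin{align}
v_{ijk}=p_j+\frac{\alpha_i-\gamma_k}{s_i-q_k},\qquad
r_i=s_i+\frac{\gamma_1-\gamma_2}{v_{i11}-v_{i12}} .
\end{align}

The choice of auxiliary variables has a simple origin. Label the vertices of a six-dimensional cube
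by subsets of the six parameters, and place $s_i$, $p_j$, $q_k$, $v_{ijk}$, $r_i$ at
$\{\alpha_i\}$, $\{\beta_j\}$, $\{\gamma_k\}$, $\{\alpha_i,\beta_j,\gamma_k\}$,
$\{\alpha_i,\gamma_1,\gamma_2\}$, respectively. The quadruples \eqref{tet1} and \eqref{tet2} are
then tetrahedra inscribed in three-dimensional faces, as in the tetrahedron property of \cite{ABS}.
It would be interesting to know whether the same picture gives equally short proofs for the variant
of CAFCC in \cite{KLax2} and for the polytopes of \cite{KHex}.

\begin{appendices}

\section{Algebraic form of the elliptic equation}\label{app:A4}

Besides the sigma function form used above, $A4$ is given in \cite{K} in an algebraic form. Let
$\dot x=\wp'(u)$, $\dot\lambda=\wp'(\theta_\lambda)$, $\dot\mu=\wp'(\theta_\mu)$, and
\begin{align*}
Q&=(\dot\lambda+\dot\mu)^2-4(\lambda+\mu)(\lambda-\mu)^2, &
R&=4(\dot\lambda\mu+\dot\mu\lambda)(\lambda-\mu)^2-(\dot\lambda+\dot\mu)Q,\\
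G_\pm&=\bigl(4\dot x(\lambda-\mu)^3\pm R\bigr)^2, &
F&=\bigl(4(x+y)(\lambda-\mu)^2+Q\bigr)\bigl(4x(\lambda-\mu)^2-Q\bigr)^2,
\end{align*}
\begin{align*}
S_\pm=\dot x(\mu-\lambda)\pm x(\dot\lambda+\dot\mu)\mp(\dot\mu\lambda+\dot\lambda\mu).
\end{align*}
The equation $A4$ of \cite[App.~A]{K} is the type-A equation with the edge function
\begin{align}\label{A4alg}
\frac{(G_+-F)\,S_-^2}{(G_--F)\,S_+^2}.
\end{align}
(In the arXiv text of \cite{K}, the squares on $S_\pm$ are present in Appendix A but missing from
the four-leg expression in Table 2 and \S4.3.1, and $\dot x^2=4x^3-g_2x-g_3$ is printed without the
square. These omissions are read here as misprints.)

With $t=\theta_\mu-\theta_\lambda$, the addition theorem for $\wp$ \cite[Ch.~20]{WW} gives
$Q=4(\lambda-\mu)^2\wp(t)$ and $R=-4(\lambda-\mu)^3\wp'(t)$, and then
\begin{align}
G_\pm-F=64(\lambda-\mu)^6\bigl(x-\wp(t)\bigr)^2\bigl(\wp(u\pm t)-y\bigr).
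\end{align}
Next, $S_\pm$ is the determinant with rows $(1,\wp(z_n),\wp'(z_n))$, evaluated at
$(z_1,z_2,z_3)=(u,\pm\theta_\lambda,\mp\theta_\mu)$. By the Frobenius-Stickelberger formula
\cite[Ch.~20]{WW}, this determinant is a constant multiple of
\begin{align*}
\frac{\sigma(z_1+z_2+z_3)\,\sigma(z_1-z_2)\,\sigma(z_2-z_3)\,\sigma(z_3-z_1)}
{\sigma(z_1)^3\,\sigma(z_2)^3\,\sigma(z_3)^3},
\end{align*}
and hence
\begin{align}
\frac{S_-}{S_+}=-\frac{\sigma(u+t)}{\sigma(u-t)}\,
\frac{\phi_{\theta_\lambda}(u)}{\phi_{\theta_\mu}(u)} .
\end{align}
By \eqref{sigmawp}, the function \eqref{A4alg} is therefore the entry for $A4$ in Table
\ref{tab:A}, multiplied by $\phi_{\theta_\lambda}(u)^2/\phi_{\theta_\mu}(u)^2$. These factors
cancel from the type-A equation in \eqref{4leg}, so the two forms of $A4$ agree.

\end{appendices}

\end{document}
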